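\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\C[\![\hbar]\!]}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tp}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Dop}{\Delta^{\mathrm{op}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
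\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{Quantization of non-Levi conjugacy classes of $SO(N)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mudrov's theorem which presents the quantized coordinate ring of a non-Levi semisimple conjugacy class of $SO(N)$ by generators and relations and realizes it on a highest weight module of $U_q\bigl(\so(N)\bigr)$. Both the module and the polynomial identity for the quantum coordinate matrix are obtained from one triangular system of linear equations.
\end{abstract}

\section{Introduction}
This note is about the main result of Mudrov's paper \cite{M4}, on equivariant quantization of the semisimple conjugacy classes of $G=SO(N)$ whose stabilizer is not a Levi subgroup. That result followed the treatment of Levi classes in \cite{M2} and of symplectic non-Levi classes in \cite{M3}. It describes the quantized coordinate ring of a class as the quotient of the reflection equation algebra $\C_\hbar[G]$ by a matrix polynomial identity and trace conditions. It also identifies this quotient with the image of $\C_\hbar[G]$ in $\End(M_\la)$, for a certain module $M_\la$ of highest weight $\la$.

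The difficulty lies in two places. First, $M_\la$ is the quotient of a parabolic Verma module $\hat M_\la$ by the submodule generated by a singular vector $v_{\la-\dt}$, and this vector has to be found. Second, the quantum coordinate matrix $\Q$ satisfies on $\C^N\tp \hat M_\la$ an equation with one root too many, and one has to show that this root disappears on $\C^N\tp M_\la$.

In \cite{M4}, the vector is calculated through Chevalley monomials and the root is removed by a diagram calculus for the tensor product. Both steps depend on the parity of $N$. Ashton and Mudrov \cite{AM} later attached a module to every point of the maximal torus of an orthogonal or symplectic group. They take singular vectors from explicit formulas for the inverse Shapovalov form and again use diagrams for the tensor product. An operator realization of the quantized ring is also a part of the theory of quantum vector bundles \cite{M6}, which relies on extremal projectors and contravariant forms.

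We do the two steps at once. Evaluate at $\Q$ the polynomial from which the extra root has already been deleted. Its image in $\C^N\tp\hat M_\la$ lies in the submodule generated by one singular vector $u$. The eigenvalue equation for $u$ is a triangular linear system on its $N$ components. One diagonal coefficient of this system is zero, and the classical limit of the R-matrix shows that all the subsequent components must vanish. The last surviving component is then a multiple of $v_{\la-\dt}$, and the others belong to the submodule it generates. So $u$ produces the module $M_\la$ and vanishes in $\C^N\tp M_\la$. This is Proposition \ref{key}. It needs no formula for any singular vector and does not distinguish between even and odd $N$.

Several ingredients are borrowed. The filtration of the tensor product goes back to \cite{BGG} and is used in \cite{M4,AM}. The eigenvalues of $\Q$ are known from \cite{D,M2}. The triangular system is a form of the equation of Arnaudon, Buffenoir, Ragoucy and Roche \cite{ABRR}, whose relation to the inverse Shapovalov form is explained in \cite{M5}. That singular vectors appear at the poles of its solution is the idea of \cite{AM,M7}, and our estimate of the intermediate components is close to the classical limit computed in \cite[Lemma 2.2]{AM}. The tangent space argument in Section \ref{SecCl} and the deformation argument in Theorem \ref{main} follow \cite{M2,M3,M4}. Our contribution is to apply the system to the particular vector $u$, which makes both the explicit formulas and the diagrams unnecessary.

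We quote only general facts about quantum groups, the algebra $\C_\hbar[G]$ and classical invariants, and we state them where they are needed. No statement proved in \cite{M4} or \cite{AM} is used. The explicit expression for $v_{\la-\dt}$ and the freeness of $M_\la$, which are auxiliary results of \cite{M4}, are not required and are not reproved.

\section{Classical conjugacy classes}
\label{SecCl}
Let $V=\C^N$ have the basis $w_1,\ldots,w_N$ and the symmetric form $(w_j,w_k)=\dt_{jk'}$, where $k'=N+1-k$. We write $A^\top$ for the adjoint of a matrix $A$ with respect to this form, and we put $G=SO(N)$, $\g=\so(N)$.

Fix $\ell\geqslant 0$ and positive integers $n_1,\ldots,n_\ell$, $n_{\ell+1}=m$ and $P$ such that
$$
N=2(n_1+\ldots+n_{\ell+1})+P,\qquad m\geqslant 2,\qquad P\neq 2 .
$$
Put $r_i=n_1+\ldots+n_i$, $r_0=0$ and $r=r_{\ell+1}$. Divide the indices $1,\ldots,N$ into $2\ell+3$ consecutive {\em blocks} of sizes
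$n_1,\ldots,n_\ell,m,P,m,n_\ell,\ldots,n_1$. The blocks begin at
\begin{equation}
\label{starts}
r_0+1,\ \ldots,\ r_{\ell+1}+1,\qquad r',\qquad r_\ell',\ \ldots,\ r_1' .
\end{equation}
Let $o=\mathrm{diag}(o_1,\ldots,o_N)\in G$ be constant on the blocks, with pairwise distinct values
$$
\mu^0_1,\ \ldots,\ \mu^0_\ell,\ -1,\ 1,\ -1,\ (\mu^0_\ell)^{-1},\ \ldots,\ (\mu^0_1)^{-1},
$$
apart from the repetition of $-1$. The conjugacy classes $O\subset G$ of these matrices are the classes considered in \cite{M4}. Denote by $\chi$ the minimal polynomial of $o$. It has $2\ell+2$ simple roots.

\begin{propn}
\label{classical}
The ideal of $O$ in $\C[\End(V)]$ is generated by the relations
$$
AA^\top=A^\top A=1,\qquad \chi(A)=0,\qquad \Tr(A^k)=\Tr(o^k),\quad k=1,\ldots,N.
$$
\end{propn}
\begin{proof}
Let $X$ be the scheme they define. Its points are the diagonalizable orthogonal matrices with the same eigenvalues and multiplicities as $o$. For such a matrix, $V$ is the orthogonal sum of the eigenspaces of $\pm1$ and of dual pairs of isotropic eigenspaces, so the matrix is conjugate to $o$ under $O(N)$. As $o$ commutes with a reflection, it is conjugate to $o$ under $G$. Thus $X=O$ as a set.

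Write $\g=\kk\oplus\m$, where $\kk$ and $\m$ are the kernel and the image of $\mathrm{Ad}_o-1$. Then $o\m=T_oO\subset T_oX\subset o\g$. For $Y\in\kk$, the derivative of $\chi(A)$ at $o$ along $oY$ is $\chi'(o)oY$, and $\chi'(o)$ is invertible. Hence $T_oX=T_oO$. So $X$ is smooth at $o$ and, by homogeneity, everywhere. In particular, it is reduced.
\end{proof}

\section{The quantum group and its R-matrix}
\label{SecQG}
The material of this section is standard, see \cite{CP,Ja}. Let $\g=\g_-\oplus\h\oplus\g_+$ be the decomposition into lower triangular, diagonal and upper triangular matrices, and let $n$ be the rank of $\g$. Denote by $\ve_j$ the weight of $w_j$, so that $\ve_{j'}=-\ve_j$. The weights $\ve_1,\ldots,\ve_n$ form an orthonormal basis of $\h^*$, and $h_\nu\in\h$ is the element corresponding to $\nu\in\h^*$. The set $\Pi$ of simple roots consists of $\al_i=\ve_i-\ve_{i+1}$, $i<n$, and of $\al_n=\ve_n$ or $\al_n=\ve_{n-1}+\ve_n$, for odd or even $N$ respectively. The half-sum $\rho$ of the positive roots $\mathrm{R}^+$ satisfies
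$$
2(\rho,\ve_j)=N-2j\quad (j\leqslant n),\qquad 2(\rho,\al)=(\al,\al)\quad(\al\in\Pi).
$$

Let $U_\hbar(\g)$ be the Drinfeld--Jimbo quantum group over $\Ch$, with $q=e^\hbar$, in the conventions of \cite{M4}. Thus $[e_\al,f_\al]=(q^{h_\al}-q^{-h_\al})/(q-q^{-1})$ and
$$
\Delta(e_\al)=e_\al\tp1+q^{h_\al}\tp e_\al,\qquad \Delta(f_\al)=f_\al\tp q^{-h_\al}+1\tp f_\al,\qquad \al\in\Pi .
$$
Denote by $U^+$ and $U^-$ the $\Ch$-subalgebras generated by the $e_\al$ and by the $f_\al$. They are free over $\Ch$, and $U^\pm/\hbar U^\pm=U(\g_\pm)$. We keep the notation $V$ after extension of scalars. In the natural representation $\pi$ on $V$,
\begin{equation}
\label{natural}
e_\al w_k=\pm w_j,\qquad f_\al w_j=\pm w_k\qquad\mbox{if}\quad \ve_j-\ve_k=\al,
\end{equation}
and all other matrix entries of $e_\al$ and $f_\al$ are zero. Every $k>1$ occurs in (\ref{natural}) for some $\al\in \Pi$ and some $j<k$.

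The universal R-matrix satisfies $\Ru\Delta=\Dop\Ru$ and hence $\Ru_{21}\Dop=\Delta\Ru_{21}$. It has the form $\Ru=q^H\Theta$, where $H=\sum_{i=1}^n h_{\ve_i}\tp h_{\ve_i}$ and $\Theta-1$ is a sum of terms from $U^-\tp U^+$ of weights $(-\bt,\bt)$, $\bt\neq0$. Moreover,
$$
\Theta\equiv 1+2\hbar\sum_{\bt\in\mathrm{R}^+}f_\bt\tp e_\bt \mod \hbar^2,
$$
where $e_\bt,f_\bt$ are dual classical root vectors, see \cite[Theorem 8.3.9]{CP}. In terms of the matrix units $e_{jk}$, the positive root vectors of $\g$ are the multiples of $e_{jk}-e_{k'j'}$ with $j<k$, $k\neq j'$. Therefore
\begin{equation}
\label{R21}
(\pi\tp\id)(\Ru_{21})=q^H\Bigl(1+\hbar\sum_{j<k}e_{jk}\tp F_{jk}\Bigr),\qquad F_{jk}\in U^-,
\end{equation}
where
\begin{equation}
\label{Flimit}
F_{jk}\bmod\hbar\ \mbox{ is zero for $k=j'$, and a non-zero root vector of weight $\ve_k-\ve_j$ otherwise.}
\end{equation}
This is all we need to know about the $F_{jk}$.

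Let $U_q(\g)$ be the algebra over $\K=\C(\!(\hbar)\!)$ generated by $e_\al$, $f_\al$ and $q^{\pm h_{\ve_i}}$. The matrix
$$
\Q=(\pi\tp\id)(\Ru_{21}\Ru)\in\End(V)\tp U_q(\g)
$$
commutes with the diagonal action of $U_q(\g)$. Weights of $U_q(\g)$-modules are taken from $\hbar^{-1}\h^*[\![\hbar]\!]$, so the $q^{\pm h_{\ve_i}}$ act on weight vectors by units of $\Ch$. A weight vector is {\em singular} if it is non-zero and killed by all $e_\al$.

By a {\em module of highest weight} $\la$ we mean the $\Ch$-lattice $M=U^-v$ in a $U_q(\g)$-module $\K M$ generated by a singular vector $v$ of weight $\la$. If $\la$ has a pole, the $e_\al$ need not preserve $M$. Identities involving $e_\al$ or $\Ru$ are therefore understood over $\K$. The operator $\Ru_{21}$ does preserve $V\tp M$, by (\ref{R21}).

\section{The operator $\Q$ on $\C^N\tp M$}
\label{SecQ}
In this section $M=U^-v$ is an arbitrary module of highest weight $\la$, and $T=V\tp M$. We write $T[\xi]$ for the subspace of weight $\xi$ and call $t_j$ the $j$-th {\em component} of a tensor $t=\sum_j w_j\tp t_j$. The following lemma allows us to replace one factor of $\Ru_{21}\Ru$ with a diagonal matrix.

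\begin{lemma}
\label{diagonal}
Fix a weight $\xi$ of $T$ and define an operator $D$ on $T$ by
$$
D(w_j\tp y)=d_j\,w_j\tp y,\qquad d_j=q^{(\xi+2\rho,\ve_j)+1-N}.
$$
\begin{enumerate}
\item[i)] If $u\in T[\xi]$ is singular, then $\Ru u=Du$.
\item[ii)] The operator $\Ru_{21}-D$ maps $T[\xi]$ into $\sum_{\al\in\Pi}\Delta(f_\al)T[\xi+\al]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conjugation by $D$ multiplies $e_\al\tp1$ by $q^{(\xi+2\rho,\al)}=q^{(\xi+\al,\al)}$ and divides $f_\al\tp 1$ by the same scalar. This scalar is the value of $q^{h_\al}\tp q^{h_\al}$ on $T[\xi+\al]$. Since $\Dop(e_\al)=1\tp e_\al+e_\al\tp q^{h_\al}$ and $\Dop(f_\al)=q^{-h_\al}\tp f_\al+f_\al\tp1$, we get
\begin{align}
\Dop(e_\al)\,D&=D\,(q^{-h_\al}\tp1)\,\Delta(e_\al) &&\mbox{on } T[\xi],\label{De}\\
D\,\Dop(f_\al)&=\Delta(f_\al)\,(q^{-h_\al}\tp1)\,D &&\mbox{on } T[\xi+\al].\label{Df}
\end{align}
Note also that $d_1=q^{(\ve_1,\xi-\ve_1)}$ is the value of $q^H$ on the tensors $w_1\tp y\in T[\xi]$.

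i) Put $t=\Ru u-Du$. It is killed by all $\Dop(e_\al)$, by the intertwining property of $\Ru$ and by (\ref{De}). Its first component is zero, because the first leg of $\Theta-1$ lowers weights. Suppose that $k>1$ and $t_j=0$ for all $j<k$. Take $\al$ and $j$ as in (\ref{natural}). The $j$-th component of $\Dop(e_\al)t$ is $\pm q^{h_\al}t_k$, so $t_k=0$. By induction, $t=0$.

ii) The operator $\Ru_{21}-D$ kills the tensors $w_1\tp y\in T[\xi]$, by (\ref{R21}). It maps $\Dop(f_\al)T[\xi+\al]$ into $\Delta(f_\al)T[\xi+\al]$, by the intertwining property of $\Ru_{21}$ and by (\ref{Df}). These tensors together span $T[\xi]$. This follows by induction on $k$ from the equality
$$
\pm w_k\tp y=\Dop(f_\al)(w_j\tp y)-q^{-h_\al}w_j\tp f_\al y,
$$
with $\al$ and $j<k$ as in (\ref{natural}).
\end{proof}

Put $T_0=\{0\}$ and, for $k=1,\ldots,N$,
\begin{equation}
\label{xk}
T_k=\sum_{j\leqslant k}\Delta(U^-)(w_j\tp v),\qquad x_k=q^{2(\la+\rho,\ve_k)+(\ve_k,\ve_k)+1-N}.
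\end{equation}

\begin{lemma}
\label{filtration}
One has $T_N=T$ and $(\Q-x_k)T_k\subset T_{k-1}$ for all $k$. In particular, the entries of $\Q$ preserve $M$. Furthermore,
\begin{equation}
\label{Qlimit}
\Q(w_k\tp v)\equiv q^{2(\la,\ve_k)}\,w_k\tp v \mod \hbar T.
\end{equation}
\end{lemma}
\begin{proof}
If $V\tp y\subset T_N$ for a weight vector $y$, then
$w\tp f_\al y=\Delta(f_\al)(w\tp y)-f_\al w\tp q^{-h_\al}y$ lies in $T_N$ for all $w\in V$. Hence $T_N=T$.

Put $\xi=\la+\ve_k$. A weight $\ve_j$ can be higher than $\ve_k$ only if $j<k$. Therefore
\begin{equation}
\label{weights}
T[\xi]\subset \Ch(w_k\tp v)+T_{k-1},\qquad T[\xi+\al]\subset T_{k-1}\quad(\al\in\Pi).
\end{equation}
As $v$ is singular, $\Q(w_k\tp v)=q^{(\la,\ve_k)}\Ru_{21}(w_k\tp v)$. Together with (\ref{R21}), this gives (\ref{Qlimit}). By Lemma \ref{diagonal} ii) and (\ref{weights}), the same vector is congruent modulo $T_{k-1}$ to
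$q^{(\la,\ve_k)}d_k\,w_k\tp v=x_k\,w_k\tp v$. Since $\Q$ commutes with $\Delta(U^-)$, the inclusion $(\Q-x_k)T_k\subset T_{k-1}$ follows by induction on $k$.
\end{proof}

\section{The modules $\hat M_\la$ and $M_\la$}
\subsection{The parabolic Verma module}
From now on the weight $\la$ is attached to the point $o$ as follows. We put $(\la,\ve_j)=\Lambda_i$ for $r_{i-1}<j\leqslant r_i$, $i\leqslant \ell+1$, and $(\la,\ve_j)=\Lambda_{\ell+2}=0$ for $r<j\leqslant n$. Here $\Lambda_i\in\hbar^{-1}\Ch$ are subject to
\begin{equation}
\label{lambda}
q^{2\Lambda_i}\equiv\mu_i^0 \mod \hbar\quad (i\leqslant \ell),\qquad q^{2\Lambda_{\ell+1}}=-q^{-P}.
\end{equation}
Thus $q^{2(\la,\ve_j)}\equiv o_j$ modulo $\hbar$ for all $j$. As $o$ varies, these weights include the whole set $\mathfrak{C}^*_{\kk,reg}$ of \cite{M4}. At the indices (\ref{starts}), the scalars $x_k$ of (\ref{xk}) are equal, respectively, to
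\begin{equation}
\label{roots}
\mu_i=q^{2\Lambda_i-2r_{i-1}}\ \ (i=1,\ldots,\ell+2),\qquad x=-q^{2-N},\qquad \mu_i^{-1}q^{-2N+2(n_i+1)}\ \ (i=\ell,\ldots,1).
\end{equation}
The root to be removed is $x$. We collect the others in the polynomials
$$
\phi(t)=\prod_{i=1}^{\ell+2}(t-\mu_i),\qquad \psi(t)=\prod_{i=1}^{\ell}\bigl(t-\mu_i^{-1}q^{-2N+2(n_i+1)}\bigr),
$$
whose product reduces to $\chi$ modulo $\hbar$. Observe that $\phi(x)\neq0$. Indeed, $\mu_{\ell+1}=-q^{2m-N}$ differs from $x$ because $m\geqslant2$, and the other $\mu_i$ differ from $x$ modulo $\hbar$.

Let $\lv\subset\g$ be the Levi subalgebra with the simple roots $\Pi_\lv=\Pi\setminus\{\al_{r_1},\ldots,\al_{r_{\ell+1}}\}$, and let $\p=\lv+\g_+$. Denote by $\hat M_\la=U^-v_\la$ the lattice in the parabolic Verma module $U_q(\g)\tp_{U_q(\p)}\K v_\la$. We use two standard consequences of the Poincar\'e--Birkhoff--Witt theorem.
\begin{enumerate}
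\item[(a)] The module $\hat M_\la\simeq U^-/\sum_{\al\in\Pi_\lv}U^-f_\al$ is free over $\Ch$. A non-zero root vector of $\g_-$ lying outside $\lv$ does not kill $v_\la$ in $\hat M_\la/\hbar\hat M_\la$.
\item[(b)] Over $\K$, the module $V\tp\hat M_\la$ is induced from the $U_q(\p)$-module $V\tp v_\la$ (the tensor identity), and $U_q(\g)$ is free over $U_q(\p)$. So a $U_q(\p)$-submodule $W\subset V\tp v_\la$ generates a $U_q(\g)$-submodule that meets $V\tp v_\la$ exactly in $W$.
\end{enumerate}
We apply Section \ref{SecQ} to $T=V\tp\hat M_\la$ and introduce the vector
$$
u=\phi(\Q)(w_{r'}\tp v_\la)\in T[\xi],\qquad \xi=\la-\ve_r .
$$

\begin{lemma}
\label{vector_u}
The vector $u$ is singular, and $\Q u=xu$. Moreover,
\begin{equation}
\label{image}
\phi(\Q)\psi(\Q)\,T\subset\Delta(U^-)u,\qquad \phi(\Q)\,T[\xi]\subset\Ch u .
\end{equation}
\end{lemma}
\begin{proof}
If $k$ is not the beginning of a block, the root $\al$ in (\ref{natural}) can be chosen from $\Pi_\lv$; for the middle block this uses $P\neq2$. Then $w_k\tp v_\la=\pm\Delta(f_\al)(w_j\tp v_\la)$, so that $T_k=T_{k-1}$. Now Lemma \ref{filtration} and (\ref{roots}) give
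$$
\psi(\Q)T\subset T_{r'},\qquad (\Q-x)T_{r'}\subset T_{r'-1},\qquad \phi(\Q)T_{r'-1}=\{0\}.
$$
This implies $\Q u=xu$ and, in view of (\ref{weights}), both inclusions (\ref{image}). Further, the vector
$\Delta(e_\al)u=\phi(\Q)(e_\al w_{r'}\tp v_\la)$ is zero, because $e_\al w_{r'}\tp v_\la\in T_{r'-1}$.

It remains to check that $u\neq0$. We have $u\equiv\phi(x)\,w_{r'}\tp v_\la$ modulo $T_{r'-1}$, and $\phi(x)\neq0$. The vectors $w_j\tp v_\la$ with $j<r'$ span a $U_q(\p)$-submodule, so $w_{r'}\tp v_\la\notin\K T_{r'-1}$ by (b).
\end{proof}

\subsection{The singular vector and the quotient module}
Consider the root $\dt=\ve_{r-1}+\ve_r$. It is a root of the centralizer of $o$ but not of $\lv$. The next proposition is the main step of the proof.

\begin{propn}
\label{key}
The components $u_j$ of the vector $u$ vanish for $j\geqslant r$. The component $u_{r-1}$ is a singular vector in $\hat M_\la$ of weight $\la-\dt$, and $u_j\in U^-u_{r-1}$ for all $j$.
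\end{propn}
\begin{proof}
Let $z_j=d_ju_j$ be the components of $Du$. The $d_j$ are units of $\Ch$, so we may work with $z_j$ instead of $u_j$. By Lemma \ref{diagonal} i), the equation $\Q u=xu$ reads $\Ru_{21}Du=xu$. We substitute (\ref{R21}) and take the $j$-th component. As $z_j$ has weight $\xi-\ve_j$, this gives
\begin{equation}
\label{system}
c_jz_j=\hbar\sum_{k>j}F_{jk}z_k,\qquad
c_j=x\,d_j^{-1}q^{-(\ve_j,\xi-\ve_j)}-1=-q^{1+(\ve_j,\ve_j)-2(\xi+\rho,\ve_j)}-1 .
\end{equation}
Modulo $\hbar$ we have $c_j\equiv-o_j^{-1}-1$. Hence $c_j$ is a unit for $j\leqslant r-m$ and for $r<j<r'$. For $r-m<j\leqslant r$, condition (\ref{lambda}) gives $q^{2(\la+\rho,\ve_j)}=-q^{-P+N-2j}=-q^{2(r-j)}$. Since $\xi=\la-\ve_r$, we find
$$
c_j=q^{2(j-r+1)}-1\quad (r-m<j<r),\qquad c_r=q^4-1 .
$$
Thus $c_{r-1}=0$, whereas $\hbar/c_j\in\Ch$ for all other $j<r'$.

We solve (\ref{system}) from the bottom up. For $j>r'$, the weight of $z_j$ is higher than $\la$, so $z_j=0$. Next, $z_{r'}=sv_\la$ for some $s\in\Ch$. For $r<j<r'$ the coefficient $c_j$ is a unit, and descending induction gives
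\begin{equation}
\label{small}
z_j\in s\hbar\hat M_\la .
\end{equation}
The same holds for $j=r$. Indeed, $z_r=(\hbar/c_r)\sum_{k>r}F_{rk}z_k$, and the only summand not covered by (\ref{small}) is $sF_{rr'}v_\la$, where $F_{rr'}\in\hbar U^-$ by (\ref{Flimit}). The equation with $j=r-1$ now becomes
$$
0=\sum_{k\geqslant r}F_{r-1,k}\,z_k\in s\bigl(F_{r-1,r'}\,v_\la+\hbar\hat M_\la\bigr).
$$
By (\ref{Flimit}), the element $F_{r-1,r'}$ reduces to a non-zero root vector of weight $-\dt$. Hence $F_{r-1,r'}v_\la\notin\hbar\hat M_\la$ by (a). As $\hat M_\la$ has no torsion, $s=0$. In view of (\ref{small}), this means that $z_j=0$ for all $j\geqslant r$.

For $j<r-1$ we have $z_j=(\hbar/c_j)\sum_{k>j}F_{jk}z_k$, so $z_j\in U^-z_{r-1}$ by descending induction. Since $u\neq0$, it follows that $u_{r-1}\neq0$. Its weight is $\xi-\ve_{r-1}=\la-\dt$. Finally, as the later components of $u$ vanish, the $(r-1)$-st component of $\Delta(e_\al)u=0$ is $q^{(\al,\ve_{r-1})}e_\al u_{r-1}$. Therefore $u_{r-1}$ is singular.
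\end{proof}

\begin{definition}
Let $v_{\la-\dt}\in\hat M_\la$ be the vector $u_{r-1}$ divided by the largest possible power of $\hbar$. We put $M_\la=\hat M_\la/U^-v_{\la-\dt}$.
\end{definition}

By Lemma \ref{filtration}, the entries of $\Q$ preserve both $\hat M_\la$ and $U^-v_{\la-\dt}$. So they act on $M_\la$.

\begin{corollary}
\label{polynomial}
The operator $\phi(\Q)\psi(\Q)$ vanishes on $V\tp M_\la$.
\end{corollary}
\begin{proof}
By Proposition \ref{key}, $u$ lies in $V\tp U^-v_{\la-\dt}$, and this subspace is stable under $\Delta(U^-)$. Now apply the first inclusion (\ref{image}).
\end{proof}

The following lemma serves only to identify $M_\la$ with the module of \cite{M4}, which is also defined as the quotient of $\hat M_\la$ by the submodule generated by a singular vector of weight $\la-\dt$.

\begin{lemma}
Every singular vector $z\in\hat M_\la$ of weight $\la-\dt$ is proportional to $v_{\la-\dt}$.
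\end{lemma}
\begin{proof}
The root $\dt$ involves only $\al_{r-1},\ldots,\al_n$, which are the simple roots of a subalgebra $\so(P+4)$. By (a), the weight space of $z$ lies in the parabolic Verma module over the corresponding quantum subgroup. So we may assume that $r=m=2$ and $N=P+4$. Then $w_1\tp z\in T[\xi]$, and each of $\Ru$, $\Ru_{21}$ multiplies this tensor by $q^{(\ve_1,\la-\dt)}$. Hence $\Q$ multiplies it by $-q^{-P-2}=x$. The second inclusion (\ref{image}) gives $\phi(x)\,w_1\tp z\in\Ch u$, and $\phi(x)\neq0$.
\end{proof}

\section{Quantum conjugacy classes}
Following \cite{M4}, we call a $U_\hbar(\g)$-module algebra $B$ an {\em equivariant quantization} of the class $O$ if it is free over $\Ch$ and $B/\hbar B\simeq\C[O]$ as a $\g$-algebra.

Let $S$ be the operator $(\pi\tp\pi)(\Ru)$ followed by the flip of $V\tp V$, and let $\kappa$ be the invariant projector onto the trivial submodule of $V\tp V$. The $\Ch$-algebra $\C_\hbar[G]$ is generated by the entries of an $N\times N$ matrix $A$ subject to
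\begin{equation}
\label{RE}
S_{12}A_2S_{12}A_2=A_2S_{12}A_2S_{12},\qquad A_2S_{12}A_2\kappa=q^{1-N}\kappa=\kappa A_2S_{12}A_2 .
\end{equation}
Modulo $\hbar$, the first relation says that the entries of $A$ commute, and the other two say that $AA^\top=A^\top A=1$. The Poisson bracket induced by the commutator is that of Semenov-Tian-Shansky \cite{STS}.

We need the following basic properties of this algebra, see \cite{M1,M2}. It is a $U_\hbar(\g)$-module algebra, and the action deforms the conjugation action of $\g$. The entries of any polynomial in $A$ span a submodule, and the $q$-traces $\Tr_q(A^k)=\Tr\bigl(\pi(q^{2h_\rho})A^k\bigr)$ are invariant. The assignment $A\mapsto\Q$ defines a homomorphism $\C_\hbar[G]\to U_q(\g)$, which is equivariant with respect to the adjoint action. In this way $\C_\hbar[G]$ acts on $M_\la$.

In particular, $\Tr_q(\Q^k)$ is central in $U_q(\g)$ and acts on $\hat M_\la$ by a scalar $\vt^k\in\Ch$, where $k$ is an index. This is the scalar denoted by $\vt^k_{\boldsymbol{n},q}(\boldsymbol{\mu})$ in \cite{M4}. Its closed form, which the proof does not use, is given in \cite[formula (24)]{M2}:
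$$
\vt^k=\sum_{j=1}^N x_j^k\prod_{\bt\in\mathrm{R}^+}
\frac{q^{(\la+\rho+\ve_j,\bt)}-q^{-(\la+\rho+\ve_j,\bt)}}{q^{(\la+\rho,\bt)}-q^{-(\la+\rho,\bt)}} .
$$
Since $\Q$ preserves $T$, formula (\ref{Qlimit}) yields $\Q^k(w_j\tp v_\la)\equiv o_j^k\,w_j\tp v_\la$ modulo $\hbar T$. Hence
\begin{equation}
\label{trace_limit}
\vt^k\equiv\Tr(o^k)\mod\hbar .
\end{equation}

Denote by $B$ the quotient of $\C_\hbar[G]$ by the relations
\begin{gather}
\prod_{i=1}^{\ell+2}(A-\mu_i)\prod_{i=1}^{\ell}\bigl(A-\mu_i^{-1}q^{-2N+2(n_i+1)}\bigr)=0,\label{qpol}\\
\Tr_q(A^k)=\vt^k,\qquad k=1,\ldots,N.\label{qtr}
\end{gather}
They generate an invariant ideal, so $B$ is a $U_\hbar(\g)$-module algebra. We take no $\hbar$-adic completion, and for this reason we need a finiteness statement. It replaces the quantum Richardson theorem of \cite{M1}, which is used at this point in \cite{M4}.

\begin{lemma}
\label{finite}
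The algebra $B$ is a direct sum of finitely generated $\Ch$-modules.
\end{lemma}
\begin{proof}
There is an algebra isomorphism $U_\hbar(\g)\simeq U(\g)[\![\hbar]\!]$ which is the identity modulo $\hbar$. Under it, every $U_\hbar(\g)$-module that is free of finite rank becomes a finite dimensional $\g$-module tensored with $\Ch$, see \cite{D,CP}. The free algebra on the entries of $A$ is a direct sum of such modules. Hence its quotient $B$ is a direct sum of isotypic components $B^E$, where $E$ runs over the simple finite dimensional $\g$-modules. We show that each $B^E$ is finitely generated.

Let $B_d\subset B$ be the $\Ch$-span of the monomials of degree at most $d$ in the entries of $A$. Consider the graded algebra
$$
\bar B=\bigoplus_{d\geqslant 0} B_d/(B_{d-1}+\hbar B_d).
$$
By (\ref{RE}) and (\ref{qtr}), it is an equivariant quotient of $\C[\End(V)]$ in which $AA^\top=A^\top A=0$ and $\Tr(A^k)=0$ for $k=1,\ldots,N$. By Newton's identities, the last equality holds for all $k\geqslant 1$. So the trace of every non-empty word in $A$ and $A^\top$ vanishes in $\bar B$.

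These traces generate the algebra $\C[\End(V)]^{O(N)}$, see \cite{P}. By Hilbert's finiteness theorem, every isotypic component of $\C[\End(V)]$ is a finitely generated module over that algebra, see \cite{PV}. Therefore $\bar B^E$ is finite dimensional. In other words, $B_d^E=B_{d-1}^E+\hbar B_d^E$ for all large $d$. The module $B^E_d$ is finitely generated, so $B_d^E=B_{d-1}^E$ for these $d$, by the Nakayama lemma. Thus $B^E=B_d^E$ for some $d$.
\end{proof}

We can now prove \cite[Theorem 8.1]{M4}. The statement there assumes $\la$ to be admissible; we need no condition beyond (\ref{lambda}).

\begin{thm}
\label{main}
Let $\la$ be a weight as in (\ref{lambda}), and let $\mu_i$ be given by (\ref{roots}). Then the quotient $B$ of $\C_\hbar[G]$ by the relations (\ref{qpol}) and (\ref{qtr}) is an equivariant quantization of the class $O$. The assignment $A\mapsto\Q$ maps $B$ isomorphically onto the image of $\C_\hbar[G]$ in $\End(M_\la)$.
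\end{thm}
\begin{proof}
We have $\phi\psi\equiv\chi$ modulo $\hbar$. Together with (\ref{trace_limit}), this shows that the relations (\ref{RE}), (\ref{qpol}), (\ref{qtr}) reduce to commutativity and to the relations of Proposition \ref{classical}. Hence $B/\hbar B=\C[O]$.

The relations (\ref{qpol}) and (\ref{qtr}) hold on $M_\la$, by Corollary \ref{polynomial} and by the definition of $\vt^k$. So there are algebra homomorphisms
$$
B\to\End(M_\la)\to\End(M_\la\tp_{\Ch}\K).
$$
Let $I$ be the kernel of their composition. It is stable under all $e_\al$ and $f_\al$, because $M_\la\tp_{\Ch}\K$ is a $U_q(\g)$-module and the adjoint action preserves its annihilator. The image of $I$ in $\C[O]$ is therefore a $G$-invariant ideal.

This ideal does not contain $1$. Indeed, the subspace of weight $\la$ in $M_\la$ is freely generated by $v_\la$, and for any $b\in B$ the projection of $(1+\hbar b)v_\la$ to this subspace is a unit multiple of $v_\la$. As $G$ is transitive on $O$, a proper invariant ideal of $\C[O]$ is zero. Thus $I\subset\hbar B$.

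If $\hbar b\in I$, then $b\in I$, since $\hbar$ is invertible in $\K$. Hence $I=\hbar I\subset\bigcap_k\hbar^kB$, and this intersection is zero by Lemma \ref{finite}. We conclude that $B$ embeds in $\End(M_\la)$ and has no torsion. Its finitely generated direct summands from Lemma \ref{finite} are then free over $\Ch$, and so is $B$.
\end{proof}

The relations (\ref{qtr}) with $k>N$ hold on $M_\la$ and hence in $B$. So the theorem is unchanged if they are imposed for all $k$.

\end{document}
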